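# Free-space source of single photons with exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Rydberg atom coupled to a chain of $N$ atoms in free space can emit a single photon into a prescribed Gaussian mode, or a prescribed narrow cone, with an error that decreases exponentially with $N$. To our knowledge, the best previous free-space schemes reach errors of order $1/N^2$. Our protocol uses a uniform control field and an excitation laser with two spatial profiles, and it compensates the multiple scattering of the photon exactly. We also prove limits valid for all pulse sequences and array geometries. For emission into a cone, no array of size $O(N)$ wavelengths can improve on the exponential law. For a Gaussian mode, no arrangement of the atoms can gain more than a factor of order $\ln N$ in the exponent.

---

Quantum networks require photons that are produced on demand in a known mode [1]. The mode is usually selected by a resonator [2], but interference between many atoms can do the same in free space. Petrosyan and Mølmer [3] proposed to transfer the excitation of one Rydberg "source" atom to a cloud of "medium" atoms, which then radiates it. For $N=1000$ atoms, they found that the photon enters a cone of solid angle $0.15$ sr with probability $0.74$. For a disordered cloud, the error decreases only as the inverse of the optical depth [4]. The roles of multiple scattering and cloud shape were examined in Ref. [5].

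Ordered arrays perform better. Manzoni *et al.* [6] found an error $\simeq(\ln N)^2/4N^2$ for retrieval from a planar array into two counterpropagating Gaussian beams. Arrays with spacing above the wavelength give errors $\propto 1/N$ [7]. Emission along the axis of a uniformly excited chain was studied in Ref. [8] and, with Rydberg blockade, in Ref. [9]. An exponentially small error was found numerically for atoms coupled to a nanofiber [10], and Ref. [6] speculated that nonperiodic arrays might achieve this in free space.

Two obstacles stand in the way. First, the edges of an array diffract light out of the target mode. Second, the Fourier components of a spin wave have different collective shifts and decay rates, so the radiation pattern changes during the emission.

Here we remove both obstacles for a periodic chain. We suppress the edge radiation by adding a suitable nonradiating spin wave. We keep the pattern fixed by using the source atom as a reservoir that continuously corrects the atomic amplitudes. We then determine how small the error can be for any arrangement of the atoms. All results are analytic, and the numbers quoted for our scheme are values of closed-form bounds.

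The closest earlier scheme is that of Grankin *et al.* [11], in which one atom drives a bilayer array through laser-shaped couplings. They treated these couplings perturbatively and obtained state-transfer errors $\propto 1/N^2$. We use the same kind of coupling. We also draw on the inverse design of pulses in cavity QED [12] and on amplitude tapers from antenna and sampling theory [13,14].

Consider the level scheme of Ref. [3]. The source atom has Rydberg states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$. The medium atoms, at fixed distinct positions $\mathbf r_j$, have a ground state $|g\rangle$, an excited state $|e\rangle$ and a Rydberg state $|s\rangle$. A laser with local Rabi frequency $\Omega_j(t)$ is detuned by $\Delta$ from an intermediate level. Together with the dipole-dipole exchange $D_j\neq0$, it couples $|g\rangle_j|{\uparrow}\rangle$ to $|s\rangle_j|{\downarrow}\rangle$ with strength $\tilde D_j=-D_j\Omega_j/\Delta$. The source atom flips only once, so at most one photon is produced.

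A constant control field $\Omega_c>0$ drives $|s\rangle\leftrightarrow|e\rangle$, and we absorb its spatial phase into $\tilde D_j$. The closed transition $|e\rangle\to|g\rangle$ has decay rate $\Gamma_e$, wave number $k=2\pi/\lambda$ and circular polarization about the $z$ axis. Let $c_0$ be the amplitude of the initial state, and let $\mathbf c$ and $\mathbf b$ collect the amplitudes of $|s\rangle_j$ and $|e\rangle_j$. In the Born–Markov approximation,

$$
\dot c_0=i\tilde{\mathbf D}^\dagger\mathbf c,\qquad
\dot{\mathbf c}=i\tilde{\mathbf D}c_0+i\Omega_c\mathbf b,\qquad
\dot{\mathbf b}=-A\mathbf b+i\Omega_c\mathbf c. \tag{1}
$$

The matrix $A$ contains all photon-mediated interactions [15], which were neglected in Ref. [3]. We take the light shifts to be compensated, and show in the Supplementary Material how they can be included instead.

The field radiated in direction $\mathbf n$, with polar angle $\theta$, is that of one dipole multiplied by $F_{\mathbf b}(\mathbf n)=\sum_jb_je^{-ik\mathbf n\cdot\mathbf r_j}$. The photon flux is

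$$
\|F_{\mathbf b}\|^2\equiv\frac{3\Gamma_e}{8\pi}\int d^2n\,\frac{1+\cos^2\theta}{2}\,|F_{\mathbf b}|^2=\mathbf b^\dagger\Gamma\mathbf b, \tag{2}
$$

where $\Gamma=A+A^\dagger$. We define the error $\epsilon$ as the probability that no photon is emitted into the target, which is either a spatial mode or a cone $\theta\le\theta_0$.

We first show that any pattern $F_{\mathbf v}$ can be emitted without distortion. Normalize $\mathbf v$ by $\mathbf v^\dagger\Gamma\mathbf v=1$, and let $\gamma=\mathbf v^\dagger\Gamma\mathbf v/|\mathbf v|^2$ be its radiative rate. Choose a normalized envelope $\phi(t)$ with $\phi(0)=\dot\phi(0)=0$. Then $\mathbf b(t)=\phi(t)\mathbf v$ solves Eqs. (1) exactly if

$$
\tilde{\mathbf D}(t)=-\frac{(\ddot\phi+\Omega_c^2\phi)\,\mathbf v+\dot\phi\,A\mathbf v}{\Omega_c\,c_0(t)}, \tag{3}
$$

with $c_0(t)$ given explicitly in Eq. (S1). The laser thus needs two fixed spatial profiles, $v_j/D_j$ and $(A\mathbf v)_j/D_j$, each with its own time dependence. The second profile cancels the effect of rescattering. The photon leaves in the pure product state $\phi(t)F_{\mathbf v}(\mathbf n)$.

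The envelope must be slow enough that $c_0$ does not vanish. A convenient choice is $\phi=\sqrt{5/\tau}\,e^{-t/2\tau}(1-e^{-t/\tau})^2$. The solution then exists whenever $\gamma\tau\ge2\chi$, and it obeys

$$
|\tilde{\mathbf D}|\le\frac{1.6\,\chi\,\Omega_c}{\sqrt{\gamma\tau}},\qquad
\chi\equiv1+\frac{(\|A\|+2/\tau)^2}{\Omega_c^2}. \tag{4}
$$

Ending the pulse at time $T$ adds at most $5e^{-T/\tau}$ to the error.

This protocol is optimal for every array. Under any driving, the fraction of the instantaneous flux that enters the target cannot exceed its maximum over $\mathbf v$. Equation (3) holds it at that maximum throughout the emission.

Consider next $N=2J+1$ atoms on the $z$ axis at $z_j=jd$, $|j|\le J$, with $d<\lambda/2$. The length of the chain is $L=2a=(N-1)d$. Our target is the Gaussian beam with Rayleigh length $z_R=kw_0^2/2>1/2k$ and pattern

$$
f(\mathbf n)=e^{kz_R\cos\theta}. \tag{5}
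$$

This is the exact Maxwell field of a dipole at the complex position $iz_R\mathbf e_z$ [16]. In the paraxial limit it becomes the fundamental mode of waist $w_0$. For any $0<\kappa\le\pi/d-k$, we choose

$$
v_j\propto\frac{e^{i(k+\kappa)z_j}}{z_R+iz_j}\,\cosh\!\Big(\kappa\sqrt{a^2-z_j^2}\Big). \tag{6}
$$

An infinite chain with these amplitudes would radiate exactly the mode (5). For $|z_j|>a$, however, the hyperbolic cosine turns into a cosine, so the missing atoms carry an exponentially small weight. This leads to our main result,

$$
\epsilon\le\epsilon_G\equiv\frac{16\,z_R}{\pi\nu L}\,e^{-\kappa(L-2z_R)},\qquad
\gamma\ge\nu\,\Gamma_1\,e^{-2\kappa z_R}\,(1-\sqrt{\epsilon_G})^2. \tag{7}
$$

Here $\nu=1-1/(2kz_R)$, $\Gamma_1=3\lambda\Gamma_e/4d$, and the second inequality assumes $\epsilon_G<1$.

For a fixed mode, the error therefore falls as $e^{-\kappa dN}$, while $\gamma$ stays above a constant. Since $\|A\|=O(\Gamma_e\ln N)$, the improvement requires neither exponentially long nor exponentially strong pulses.

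As an example, take $w_0=\lambda$, $d=0.45\lambda$ and $\kappa=1/z_R$. Equation (7) gives $\epsilon<1.7\times10^{-6}$ for $N=101$ and $\epsilon<5\times10^{-13}$ for $N=201$, with emission to one side only. For $N=101$, one may use $\Omega_c=3\Gamma_e$ and $\tau=20/\Gamma_e$. The planar-array law of Ref. [6] gives about $5\times10^{-4}$ and $2\times10^{-4}$ at these atom numbers. That work optimizes the waist and uses a different nonparaxial form of the Gaussian beam, so this numerical comparison is only indicative.

Emission into a cone, the figure of merit of Refs. [3,9], involves no such convention. Let $\theta_0\le\pi/2$ and $kd(3-\cos\theta_0)\le2\pi$. We now set $\kappa=k(1-\cos\theta_0)$ and

$$
v_j\propto e^{ikz_j}\,\frac{\sinh\big(\kappa\sqrt{a^2-z_j^2}\big)}{\sqrt{a^2-z_j^2}}.
$$

With the solid angle $\Delta\Omega=2\pi(1-\cos\theta_0)$ and $\xi=\kappa a=L\Delta\Omega/2\lambda$, we obtain

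$$
\epsilon\le\epsilon_C\equiv\frac{4\xi\,(1+2\,\mathrm{arsinh}\,\xi)}{\pi(1+\cos^2\theta_0)\sinh^2\xi}. \tag{8}
$$

For $\epsilon_C<1$, the rate obeys $\gamma\ge\frac14\Gamma_1(1-\sqrt{\epsilon_C})^2$. For the cone $\theta_0=0.07\pi$ of Ref. [3] and $d=0.49\lambda$, the error is below $0.03$ with 101 atoms and below $5\times10^{-5}$ with 201 atoms. The cloud of 1000 atoms gave $0.26$.

We finally ask whether other geometries can do better. Since $N$ atoms have of order $N^2$ relative positions and admit arbitrarily strong cancellations between their fields, this is not obvious. For any $N$ atoms inside a sphere of radius $R$, and any driving, the error for the cone obeys

$$
\epsilon\ge\tfrac14\exp\big\{-\alpha\big[4e^{\alpha}(2N+7kR)+3\big]\big\}, \tag{9}
$$

where $\alpha=2\,\mathrm{artanh}[\sin(\theta_0/2)]\simeq\theta_0$. Conversely, Eq. (3) combined with a Chebyshev end-fire pattern [17] gives, for $\theta_0\le\pi/2$,

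$$
\epsilon\le\frac{11}{\sin^2(\theta_0/2)}\,e^{-1.2(N-1)\sin(\theta_0/2)}. \tag{10}
$$

Among all arrays with $kR=O(N)$, the optimal value of $\ln(1/\epsilon)$ is therefore proportional to $N\theta_0$, up to constant factors, once $N\theta_0\gg\ln(2/\theta_0)$. The Chebyshev pattern is superdirective and radiates slowly, so Eq. (8) is the more practical choice.

For the Gaussian mode we need no restriction on the size of the array. With $\rho_j=k\sqrt{r_j^2+z_R^2}$, any $N$ atoms and any driving give

$$
\epsilon\ge\tfrac12e^{-2kz_R}\prod_{j=1}^N\Big(16+\frac{4N}{\rho_j}\Big)^{-2}. \tag{11}
$$

For a chain with fixed spacing, the right-hand side is $e^{-O(N)}$, so the scaling in Eq. (7) is optimal. When all positions are free, the optimum at fixed $z_R$ is $\ln(1/\epsilon)=2N\ln N+O(N)$. It is attained by compressing the chain to a fixed length, which is only a formal limit because the spacing then vanishes as $1/N$.

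In summary, a Rydberg atom and a periodic chain form a deterministic single-photon source whose error from diffraction and rescattering is exponentially small in the atom number. Compared with Ref. [3], the scheme requires ordered atoms and a shaped excitation laser. It achieves the scaling anticipated in Ref. [6] by different means. Whether a stored spin wave and a uniform control field alone can achieve it remains open.

Like the array results quoted above, our bounds refer to pinned atoms. They also assume stable Rydberg states and the validity of Eqs. (1). Atomic motion and Rydberg decay add errors that are not exponentially suppressed. We quantify them in the Supplementary Material, and we expect them to dominate in present experiments.

## Supplementary Material

Below we derive the laser pulse, the errors of the chain and the general lower bounds. We then discuss losses and imperfect control. Throughout, $u=\cos\theta$, $u_0=\cos\theta_0$ and $\varpi=(1+u^2)/2\in[\frac12,1]$.

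### Exact solution for the laser pulse

We prescribe $\mathbf b=\phi\mathbf v$. The last two of Eqs. (1) then hold if

$$
\mathbf c=-\frac{i}{\Omega_c}(\dot\phi\,\mathbf v+\phi A\mathbf v),\qquad
c_0\tilde{\mathbf D}=\mathbf X\equiv-i\dot{\mathbf c}-\Omega_c\mathbf b .
$$

The second relation is Eq. (3). For $c_0\ne0$, the remaining equation is equivalent to $c_0^*\dot c_0=i\mathbf X^\dagger\mathbf c$.

Let $\mathcal P(t)=\int_t^\infty|\phi|^2dt'$ and $P_0=\mathcal P-|\mathbf b|^2-|\mathbf c|^2$. Using $\mathbf b^\dagger\Gamma\mathbf b=|\phi|^2$, we find $\dot P_0=2\,\mathrm{Re}(i\mathbf X^\dagger\mathbf c)$. As long as $P_0>0$, the solution with $c_0(0)=1$ is therefore

$$
c_0=\sqrt{P_0}\,\exp\Big[i\int_0^t\frac{\mathrm{Re}(\mathbf X^\dagger\mathbf c)}{P_0}\,dt'\Big]. \tag{S1}
$$

Consider any envelope that satisfies

$$
|\phi|^2\le\mathcal P/\tau,\qquad|\dot\phi|^2\le4\mathcal P/\tau^3,\qquad|\ddot\phi|^2\le20\,\mathcal P/\tau^5. \tag{S2}
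$$

Since $|\mathbf v|^2=1/\gamma$, we have $|\mathbf b|^2+|\mathbf c|^2\le\chi\mathcal P/(\gamma\tau)$. Hence $P_0\ge\mathcal P/2$ for $\gamma\tau\ge2\chi$. Likewise,

$$
|\mathbf X|\le\sqrt{\frac{\mathcal P}{\gamma\tau}}\;\frac{2\sqrt5/\tau^2+2\|A\|/\tau+\Omega_c^2}{\Omega_c}\le\frac{\sqrt5}{2}\,\chi\,\Omega_c\sqrt{\frac{\mathcal P}{\gamma\tau}}.
$$

Dividing by $|c_0|$ gives Eq. (4).

For the envelope of the main text, put $y=e^{-t/\tau}$ and $x=1-y$. Then $\mathcal P=1-x^5=y(1+x+\dots+x^4)$, so that $\max(y,5yx^2)\le\mathcal P\le5y$. Conditions (S2) follow from

$$
\phi^2=\frac{5yx^4}{\tau},\qquad
\dot\phi^2=\frac{5yx^2(2y-x/2)^2}{\tau^3},\qquad
\ddot\phi^2=\frac{5y(1-18y+25y^2)^2}{16\tau^5}.
$$

The probability that the photon has not left by time $T$ is $\mathcal P(T)\le5e^{-T/\tau}$.

Uncompensated level shifts [3] add a term $i(\delta_j+\sigma_j|\tilde D_j|^2)c_j$ to $\dot c_j$, with real constants $\delta_j$ and $\sigma_j$. They leave $\mathbf b$, $\mathbf c$ and $P_0$ unchanged. The new value $X_j'$ of $c_0\tilde D_j$ must solve

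$$
X_j'=Z_j-\mu_j|X_j'|^2,\qquad Z_j=X_j-\delta_jc_j,\qquad\mu_j=\sigma_jc_j/P_0 .
$$

The real equation $h=|Z_j-\mu_jh|^2$ for $h=|X_j'|^2$ has a root in $[0,4|Z_j|^2]$ whenever $4|\mu_jZ_j|\le1$. The bounds above give $|\mu_jZ_j|=O(1/\tau)$ uniformly in time. An exact solution thus exists for sufficiently long pulses.

### Radiation of the atomic chain

For the chain, $F=\sum_jv_je^{-iqz_j}$ is a function of $q=ku$ with period $2\pi/d>2k$. Only the interval $|q|\le k$ radiates. In this section $\mathbf v$ is not normalized. Equation (2) and Parseval's identity give

$$
\|F\|^2=\Gamma_1\frac{d}{2\pi}\int_{-k}^{k}\varpi|F|^2dq\le\Gamma_1|\mathbf v|^2. \tag{S3}
$$

Let $F_\infty$ be the pattern obtained by continuing the amplitudes to all integers $j$. If $F_\infty$ lies entirely in the target, the error is at most the squared sine of the angle between $F$ and $F_\infty$. Hence

$$
\epsilon\le\frac{\|F-F_\infty\|^2}{\|F_\infty\|^2}\le\frac{\Gamma_1\sum_{|j|>J}|v_j|^2}{\|F_\infty\|^2}. \tag{S4}
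$$

We use a standard consequence of the Paley–Wiener theorem and Poisson summation. If $g(z)$ is entire, of exponential type $\kappa\le\pi/d$, and square integrable on the real axis, then $\sum_jg(z_j)e^{-ipz_j}$ vanishes outside $|p|\le\kappa$, modulo $2\pi/d$. All such series converge in the mean square.

#### Gaussian mode

Let $K=k+\kappa$ and $W(z)=\cosh(\kappa\sqrt{a^2-z^2})$. This function is entire and of type $\kappa$. On the real axis $|W|\le\cosh\kappa a$, and $|W|\le1$ for $|z|\ge a$. We split Eq. (6) as

$$
v_j=e^{iKz_j}\Big[\frac{W(iz_R)}{z_R+iz_j}+g(z_j)\Big],\qquad g(z)=\frac{W(z)-W(iz_R)}{z_R+iz}.
$$

The singularity of $g$ at $z=iz_R$ is removable, so $g$ satisfies the above conditions. It contributes only for $k\le q\le k+2\kappa$, modulo $2\pi/d$. Since $k+2\kappa\le2\pi/d-k$, this part of the spin wave does not radiate.

The first term is a Fourier coefficient of an exponential, because

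$$
\int_{K-2\pi/d}^{K}e^{z_R(q-K)}e^{iqz_j}dq=\frac{\beta\,e^{iKz_j}}{z_R+iz_j},\qquad\beta=1-e^{-2\pi z_R/d}.
$$

The range of integration contains $[-k,k]$. On that interval, therefore,

$$
F_\infty=\frac{2\pi}{\beta d}\,W(iz_R)\,e^{-\kappa z_R}\,e^{z_R(q-k)}\;\propto\;f .
$$

Since $\varpi\ge u$,

$$
\int_{-k}^k\varpi\, e^{2z_R(q-k)}dq\ge\int_{-\infty}^k\frac qk\,e^{2z_R(q-k)}dq=\frac{\nu}{2z_R}.
$$

Together with $W(iz_R)\ge\cosh\kappa a$, this gives

$$
\|F_\infty\|^2\ge\frac{\pi\nu\Gamma_1}{\beta^2z_Rd}\,e^{-2\kappa z_R}\cosh^2\kappa a. \tag{S5}
$$

The omitted weight is at most $\sum_{|j|>J}z_j^{-2}\le2/(ad)$. Using $\beta\le1$ and $\cosh^2\kappa a\ge e^{\kappa L}/4$ in Eq. (S4), we obtain $\epsilon\le\epsilon_G$.

For the rate, we use

$$
\frac{|\mathbf v|^2}{\cosh^2\kappa a}\le\sum_{j\in\mathbb Z}\frac1{z_R^2+z_j^2}=\frac{\pi\coth(\pi z_R/d)}{z_Rd}\le\frac{\pi}{\beta^2z_Rd}.
$$

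Combining this with Eq. (S5) and $\|F\|\ge(1-\sqrt{\epsilon_G})\|F_\infty\|$ completes the proof of Eq. (7).

The coupling matrix of the chain has $A_{jj}=\Gamma_e/2$ and [15]

$$
A_{jl}=\tfrac34\Gamma_e\,e^{ix}\big(-i/x+1/x^2+i/x^3\big),\qquad x=k|z_j-z_l| .
$$

For $x\ge1$ we have $|A_{jl}|\le3\Gamma_e/4x$. Bounding the norm by the largest row sum gives $\|A\|=O(\Gamma_e\ln N)$. Explicitly, for $kd\ge1$,

$$
\|A\|\le\Gamma_e\Big(\frac12+\frac{3}{2kd}\sum_{n=1}^J\frac1n\Big).
$$

In the example with $N=101$, we thus have $\|A\|<2.9\Gamma_e$, $\chi<2$ and $\gamma>0.21\Gamma_e$. The condition $\gamma\tau\ge2\chi$ holds, and $|\tilde{\mathbf D}|<5\Gamma_e$.

#### Narrow cone

Now let $W(z)=\sinh(\kappa\sqrt{a^2-z^2})/\sqrt{a^2-z^2}$, which is entire, of type $\kappa$ and square integrable. Then $F_\infty$ is supported in $|q-k|\le\kappa$, modulo $2\pi/d$. The condition on $d$ keeps the periodic copies outside the radiating interval, so all radiation enters the cone.

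Let $S=\sum_{j\in\mathbb Z}W(z_j)^2$. Because $F_\infty$ is even about $q=k$, half of its weight radiates, and

$$
\|F_\infty\|^2\ge\tfrac14(1+u_0^2)\,\Gamma_1S .
$$

The Cauchy–Schwarz inequality, applied to $W(0)=\frac d{2\pi}\int_{k-\kappa}^{k+\kappa}F_\infty dq$, gives

$$
S\ge\frac{\pi W(0)^2}{\kappa d}=\frac{\pi\sinh^2\xi}{\xi\,ad}.
$$

The omitted weight is at most

$$
\frac2d\int_a^\infty\min\Big(\kappa^2,\frac1{z^2-a^2}\Big)dz\le\frac{1+2\,\mathrm{arsinh}\,\xi}{ad},
$$

where we split the integral at $z=\sqrt{a^2+\kappa^{-2}}$. Equation (S4) now yields Eq. (8). The bound on $\gamma$ follows from $|\mathbf v|^2\le S$.

For Eq. (10), we take $d=\lambda/4$ and the Chebyshev pattern [17]

$$
F=T_{N-1}(x),\qquad x=\frac{\sin[\pi(u-\bar u)/4]}{\sin[\pi(u_0-\bar u)/4]},\qquad\bar u=\frac{u_0-1}2 .
$$

This is a trigonometric polynomial of degree $J$ in $\pi u/2$, so the chain can produce it. Outside the cone $|F|\le1$, and $\int\varpi|F|^2du\le4/3$.

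Inside the cone, $x-1\ge(\pi/4)(u-u_0)\cos(3\pi/8)/\sin(\pi/4)\ge0.4(u-u_0)$. Put $s_0=\sin(\theta_0/2)$. The upper half of $[u_0,1]$ has length $s_0^2$, and on it $x\ge1+0.4s_0^2\ge\cosh(0.6s_0)$. There $F\ge\frac12e^{0.6(N-1)s_0}$. The integral over the cone is thus at least $\frac18s_0^2e^{1.2(N-1)s_0}$, which proves Eq. (10).

### Lower bounds for arbitrary atomic positions

Since at most one photon is emitted, it suffices to bound the fraction of the flux that misses the target for every pattern $F_{\mathbf v}$. We remove the atoms one at a time with first-order differential operators. This idea underlies Nazarov's inequality for exponential sums on a line [18], and we adapt it to the sphere.

Let $\langle\cdot\rangle$ be the uniform average over directions, and $\|G\|_0^2=\langle|G|^2\rangle$. Replacing the norm (2) by this one changes any ratio of fluxes by at most a factor of 2.

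#### Angular momentum content of the radiation

On functions of spin weight $s\ge0$, we define the spin-raising operator

$$
\eth=\partial_\theta+\frac{i}{\sin\theta}\,\partial_\varphi-s\cot\theta .
$$

It obeys the Leibniz rule. Up to a sign, it maps the orthonormal harmonics ${}_sY_{\ell m}$ to $\sqrt{(\ell-s)(\ell+s+1)}\;{}_{s+1}Y_{\ell m}$ [19].

The vector $\mathbf m=\mathbf e_\theta+i\mathbf e_\varphi$ has spin weight 1, and direct differentiation gives $\eth\mathbf n=\mathbf m$ and $\eth\mathbf m=0$. With $\Lambda_j=-ik\,\mathbf m\cdot\mathbf r_j$, it follows that

$$
(\eth-\Lambda_j)\,e^{-ik\mathbf n\cdot\mathbf r_j}=0,\qquad\eth\Lambda_j=0,\qquad|\Lambda_j|\le kr_j .
$$

In particular, all the operators $\eth-\Lambda_j$ commute.

We need the following estimate. *Let $G$ be smooth, of spin weight $s\ge0$, and annihilated by $\prod_{i=0}^n(\eth-\Lambda_i)$, where $n\ge1$, $\eth\Lambda_i=0$ and $|\Lambda_i|\le\rho$. Then, for every integer $p\ge0$,*

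$$
\|\eth^pG\|_0\le(s+2n+7\rho)^p\,\|G\|_0 . \tag{S6}
$$

To prove it, normalize $\|G\|_0=1$ and let $\pi_\ell$ be the weight of angular momentum $\ell$ in $G$. With $y_\ell=\ell+\frac12$,

$$
M_p^2\equiv\|\eth^pG\|_0^2=\sum_\ell\pi_\ell\prod_{i=0}^{p-1}\big[y_\ell^2-(s+i+\tfrac12)^2\big]. \tag{S7}
$$

The product vanishes for $\ell<s+p$. It always lies between $[y_\ell^2-(s+p)^2]_+^p$ and $y_\ell^{2p}$. Define $Y=(\sum_\ell\pi_\ell y_\ell^{4n})^{1/4n}$, which is finite because $G$ is smooth. The Hölder and Minkowski inequalities give

$$
M_q\le Y^q\quad(q\le2n),\qquad Y^2\le(s+2n)^2+M_{2n}^{1/n}. \tag{S8}
$$

Next we apply Newton's interpolation formula to the monomial $x^p$, with nodes $\Lambda_0,\dots,\Lambda_n$, and substitute $x=\eth$. The remainder annihilates $G$, so

$$
\eth^pG=\sum_{q\le\min(n,p)}h_{p-q}(\Lambda_0,\dots,\Lambda_q)\prod_{i<q}(\eth-\Lambda_i)\,G .
$$

Here $h_{p-q}$ is the complete homogeneous symmetric polynomial, which has $\binom pq$ terms. Expanding the product and using Eq. (S8), we get

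$$
M_p\le\sum_{q\le\min(n,p)}\binom pq\rho^{p-q}(Y+\rho)^q\le(Y+2\rho)^p. \tag{S9}
$$

For $p=2n$, the sum is also at most $4^n\rho^n(Y+\rho)^n$, because $q\le n$. Equation (S8) then gives $Y^2\le(s+2n)^2+4\rho(Y+\rho)$, and hence $Y\le s+2n+5\rho$. Inserting this into Eq. (S9) proves Eq. (S6).

#### Limit for the cone

Place the origin at the center of the sphere containing the atoms, and normalize $\|F\|_0=1$. The pattern is annihilated by $N$ factors, to which we may add one with $\Lambda_0=0$. Equation (S6) gives $M_p\le B^p$ with $B=2N+7kR$. Equation (S7), with $s=0$ and $p=\ell$, then yields

$$
\pi_\ell\le\frac{B^{2\ell}}{(2\ell)!}\le\Big(\frac{eB}{2\ell}\Big)^{2\ell}.
$$

Let $\ell_0=\lceil2e^\alpha B\rceil\ge5$. We write $F=F_<+F_>$, where $F_<$ contains the terms with $\ell\le\ell_0$. Summing $\pi_\ell\le(e^{1-\alpha}/4)^{2\ell}$ over $\ell>\ell_0$ gives

$$
\|F_>\|_0\le0.2\,e^{-\alpha(\ell_0+1)},\qquad\|F_<\|_0\ge0.97 .
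$$

The azimuthal average $I$ of $|F_<|^2$ is a polynomial in $u$ of degree at most $2\ell_0$, nonnegative on $[-1,1]$. We map $u\in[-1,u_0]$ linearly onto $x\in[-1,1]$, so that $u=1$ corresponds to $x_1=\cosh\alpha$.

In the Legendre expansion $I=\sum_r(r+\frac12)I_rP_r(x)$, positivity implies $|I_r|\le I_0=\int_{-1}^1I\,dx$. We also have $\sum_{r\le n}(2r+1)P_r=P_n'+P_{n+1}'$, and $0<P_r(x)\le e^{r\alpha}$ for $1\le x\le x_1$. Therefore

$$
\int_{-1}^{x_1}I\,dx\le\tfrac12I_0\big[P_{2\ell_0}(x_1)+P_{2\ell_0+1}(x_1)\big]\le I_0\,e^{\alpha(2\ell_0+1)} .
$$

The norm of $F_<$ outside the cone is thus at least $0.97\,e^{-\alpha(\ell_0+1/2)}$. By the triangle inequality, that of $F$ is at least $0.77\,e^{-\alpha(\ell_0+1/2)}$. Squaring, restoring the weight $\varpi$ and using $2\ell_0+1\le4e^\alpha B+3$ proves Eq. (9).

#### Limit for the Gaussian mode

The smallest error is $\min_{\mathbf v}\|f-F_{\mathbf v}\|^2/\|f\|^2$. The target is annihilated by $\eth-\Lambda_0$, where now $\Lambda_0=kz_Rm_z$ and $|\Lambda_0|\le kz_R$.

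We order the atoms so that $r_1\le\dots\le r_N$, and remove them starting from the most distant:

$$
G_N=f-F_{\mathbf v},\qquad G_{j-1}=(\eth-\Lambda_j)G_j .
$$

The function $G_j$ has spin weight $N-j$. It is annihilated by $\prod_{i=0}^j(\eth-\Lambda_i)$, in which all $|\Lambda_i|\le\rho_j$. Equation (S6) with $p=1$ gives

$$
\|G_{j-1}\|_0\le(2N+8\rho_j)\,\|G_j\|_0 . \tag{S10}
$$

The last function, $G_0=f\prod_j(\Lambda_0-\Lambda_j)$, does not depend on $\mathbf v$. Each factor has the form $\mathbf m\cdot\mathbf V_j$, with a constant complex vector of norm $|\mathbf V_j|=\rho_j$.

Up to a phase, $\mathbf m=(\eta_1^2-\eta_2^2,\;i\eta_1^2+i\eta_2^2,\;-2\eta_1\eta_2)$, where $\eta$ is the unit spinor pointing along $\mathbf n$. The quadratic form $\mathbf m\cdot\mathbf V_j$ factorizes as $C_j\,l_1(\eta)\,l_2(\eta)$, with linear forms of unit norm. Each $|l_i|^2$ is uniformly distributed on $[0,1]$. Hence

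$$
\langle\ln|\mathbf m\cdot\mathbf V_j|\rangle=\ln|C_j|-1,\qquad
\tfrac23\rho_j^2=\langle|\mathbf m\cdot\mathbf V_j|^2\rangle\le\tfrac13|C_j|^2 .
$$

Since $\langle\ln f\rangle=0$, Jensen's inequality gives

$$
\|G_0\|_0\ge e^{\langle\ln|G_0|\rangle}\ge\prod_j\frac{\sqrt2\,\rho_j}{e}\ge\prod_j\frac{\rho_j}2 .
$$

Together with Eq. (S10) and $\|f\|_0\le e^{kz_R}$, this proves Eq. (11).

In a chain with spacing $d$, we have $r_j\ge(j-1)d/2$. Thus $\rho_j\ge j\varrho$ with $\varrho=k\min(d/4,z_R)$. Using $N^N/N!\le e^N$, we find

$$
\epsilon\ge\tfrac12e^{-2kz_R}\,\big[e\,(16+4/\varrho)\big]^{-2N}.
$$

For arbitrary positions, $\rho_j\ge kz_R$ gives $\ln(1/\epsilon)\le2N\ln N+O(N)$. To attain this value, place the atoms on the axis. Let $v_j$ be the Lagrange weights that interpolate a function at $z=iz_R$ from its values at the $z_j$. Applied to $e^{-ikuz}$, the Hermite–Genocchi remainder formula gives $|f-F_{\mathbf v}|\le e^{kz_R}\prod_j\rho_j/N!$. Since $\|f\|_0\ge1$,

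$$
\epsilon\le2e^{2kz_R}\prod_j\big(e\rho_j/N\big)^2 .
$$

For a chain of fixed length, this equals $e^{-2N\ln N+O(N)}$.

### Losses and imperfect control

Rapid atomic motion, with a small rms amplitude $\sigma$ along each axis, acts approximately as an independent decay of $|e\rangle$ with rate $\gamma'\simeq(k\sigma)^2\Gamma_e$ [20]. Such a decay replaces $A$ by $A+\gamma'/2$. Our construction of the pulse still applies, and the probability of emission into the target becomes

$$
(1-\epsilon)\,\frac{\gamma}{\gamma+\gamma'} .
$$

By Eq. (S3), no driving of the chain can exceed $\Gamma_1/(\Gamma_1+\gamma')$. Equation (7) approaches this limit when $kz_R\gg1$ and $z_R\ll1/\kappa\ll L$. In our Gaussian-mode example with $N=101$, a motional amplitude $k\sigma=0.1$ causes a loss below 5%.

Consider finally a perturbation of the atomic Hamiltonian, Hermitian or lossy, with norm at most $\mu$. By Duhamel's formula, it changes the final state of the atoms and the field by at most

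$$
\mu\int_0^\infty\sqrt{\mathcal P}\,dt\le(2+\ln5)\,\mu\tau<3.7\,\mu\tau
$$

in norm. Errors in the laser profiles are therefore not exponentially amplified in the designs (7) and (8). Rydberg decay with total rate $\Gamma_s$ corresponds to $\mu=\Gamma_s/2$, and it lowers the success probability by at most $3.7\,\Gamma_s\tau$. Because $D_j$ falls off as a power of the distance, Eq. (4) requires $\tau$ to grow polynomially for very long chains. The Rydberg lifetime then sets the useful length.
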